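\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cf}{C^{\mathrm{frac}}}
\newcommand{\Cv}{C^{\mathrm{var}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Unconditional curvatures of self-conformal sets]{Fractal curvatures of self-conformal sets without separation or integrability assumptions}
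\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohl proved that the rescaled volume and curvature measures of the parallel sets of a self-conformal set in $\Rd$ converge in a Ces\`aro sense. His theorem assumes the Open Set Condition and, for curvatures, a regularity and a uniform integrability condition. We remove the last two conditions for all curvature orders $k\ge d-3$. This range is optimal: for every $k\le d-4$ there is a self-similar counterexample. For $k\ge d-2$ we remove the Open Set Condition as well. Thus every self-conformal set, with arbitrary overlaps, has an average Minkowski content, and every planar one has all its average fractal curvatures. For non-lattice systems the Minkowski content exists without averaging, and for non-directional curvatures a window of fixed logarithmic length suffices.

The tools are the scenery flow of the packing measure and a universal bound on the curvature of the parallel sets of an arbitrary closed set.
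\end{abstract}

\maketitle

\section{Introduction}

Let $F=\bigcup_{i\in I}\phi_iF\subseteq\Rd$ be the attractor of finitely many conformal contractions, and let $D$ be its Hausdorff dimension. The pieces $\phi_iF$ may overlap in any way. We study $F$ through its parallel sets
\[
F_r:=\{x:\dist(x,F)\le r\},\qquad r>0.
\]

The simplest quantity is the rescaled volume $r^{D-d}\cL^d(F_r)$. It is bounded as $r\to0$ but may oscillate. Its limit is the Minkowski content, and the limit of its logarithmic averages is the average Minkowski content.

Volume is the case $k=d$ of the Lipschitz--Killing curvature-direction measures $C_k(F_r,\cdot)$ on $\Rd\times S^{d-1}$. Up to constants, the orders $d-1$, $d-2$ and $d-3$ measure area, mean curvature and scalar curvature of the boundary. The total mass of $C_0$ is the Euler characteristic. The average fractal curvature measures are the weak limits
\begin{equation}\label{eq:intro}
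\Cf_k(F,\cdot):=\lim_{\eps\to0}\frac1{|\ln\eps|}\int_\eps^1r^{D-k}C_k(F_r,\cdot)\,\frac{dr}r .
\end{equation}
Bohl \cite{Bohl} proved that \eqref{eq:intro} exists under three hypotheses:
\begin{enumerate}
\item the Open Set Condition (OSC);
\item for $k<d$, regularity of almost all parallel sets of $F$ and of its limiting distorted copies, which is automatic for $d\le3$;
\item for $k\le d-2$, uniform integrability of the curvature variation.
\end{enumerate}
We prove the following (Theorems \ref{thm:main} and \ref{thm:counter}).
\begin{center}
\begin{tabular}{l|l}
order & the limit \eqref{eq:intro}\\ \hline
$k\ge d-2$ & exists for every self-conformal set\\
$k=d-3$ & exists under (OSC) alone\\
$k\le d-4$ & can fail to exist for self-similar sets satisfying (1) and (2)
\end{tabular}
\end{center}
So Bohl's convergence theorem holds without (2) and (3) exactly when $k\ge d-3$. This covers every order in dimensions $d\le3$. We also weaken the averaging. Any long logarithmic window may be used in \eqref{eq:intro}, and in the non-lattice case a window of fixed length is enough for the non-directional measures. We do not know whether (OSC) is needed for $k=d-3$.

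For self-similar sets with (OSC), the Minkowski content was treated by Gatzouras \cite{Gat}, and fractal curvatures in \cite{Win08,Zae11,WZ,RZ12,BZ} under polyconvexity, boundedness or integrability conditions. For self-conformal sets, non-averaged limits were obtained by Kesseb\"ohmer and Kombrink, first on the line \cite{KK12} and then in $\Rd$ \cite{Kom,KK17}. The general theorem of \cite{KK17} allows infinite graph directed systems. It concerns volume, and assumes (OSC) together with cone, projection and non-triviality conditions. We know of no earlier existence theorem for these limits that allows arbitrary overlaps. In the plane, a bound related to our Proposition \ref{prop:universal}, for the number of holes of parallel sets, is due to Guillaume \cite{Gui}.

The proof has a dynamical and a geometric half. Overlaps destroy the symbolic coding used in \cite{Bohl}, so we magnify the packing measure $\mu$ of $F$ directly. Either all our limits vanish, or the magnifications form a tight family. In the second case they have a stationary limit distribution of the kind studied in \cite{MP,Hoc}. A typical measure for this distribution obeys the ergodic theorem and contains a conformal copy of $\mu$, which carries the ergodic theorem back to $\mu$. This way of avoiding separation conditions is due to B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}, who treat normalized magnifications of quasi-Bernoulli measures. We need unnormalized magnifications, their supports, and uniformity in the starting scale. Curvature is then written as a $\mu$-integral by the Fubini device of \cite{RZ12,Bohl}.

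In the geometric half we parametrize the normal bundles of all parallel sets at once by a Lipschitz map, as in the theory of monotone and Monge--Amp\`ere functions \cite{AA,Fu89}. The curvature density is singular only over critical points of the distance function. The singularity is bounded for $k\ge d-2$, and integrable for $k=d-3$.

\section{Preliminaries}

Balls $B(x,r)$ are closed. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Self-conformal sets and dynamics}

\begin{assumption}\label{ass:model}
$V\subseteq\Rd$ is open and connected, and $\phi_i:V\to V$, $i\in I$, are finitely many injective $C^{1+\gamma}$ maps. Their derivatives are similarities, and $|\phi_ix-\phi_iy|\le s_{\max}|x-y|$ with $s_{\max}<1$. The set $F\subseteq V$ is compact, has more than one point, and satisfies $F=\bigcup_i\phi_iF$. We put $D:=\dim_HF$.
\end{assumption}

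(OSC) means that some nonempty open $O\subseteq V$ has pairwise disjoint images $\phi_iO\subseteq O$. One may then assume $O\cap F\ne\emptyset$ \cite{PRSS}. We assume (OSC) only where we say so.

For a word $\omega$ put $\phi_\omega:=\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n}$. If $\omega$ is nonempty and $x_\omega$ is the fixed point of $\phi_\omega$, its period is $\ell(\omega):=-\ln|\phi_\omega'(x_\omega)|$. The system is \emph{non-lattice} if the periods generate a dense subgroup of $\R$.

Fix $W:=F_{r_0}\subseteq V$ and put $\lambda_\omega:=\sup_W|\phi_\omega'|$. Summing the H\"older estimates for the single maps along an orbit gives the standard bounded distortion estimates, which use no separation. For some $\Lambda\ge1$ and all $x,y\in W$,
\begin{equation}\label{eq:bd}
\begin{gathered}
\Lambda^{-1}\lambda_\omega|x-y|\le|\phi_\omega x-\phi_\omega y|\le\Lambda\lambda_\omega|x-y|,\qquad |\phi_\omega'(x)|\ge\lambda_\omega/\Lambda,\\
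\|\phi_\omega'(x)-\phi_\omega'(y)\|\le\Lambda\lambda_\omega|x-y|^\gamma,\qquad c\lambda_\omega\le\lambda_{\omega i}\le s_{\max}\lambda_\omega .
\end{gathered}
\end{equation}
We use two consequences.
\begin{itemize}
\item[(D1)] For $x\in F$ and $0<r\le1$ there is a nonempty word $\omega$ with $x\in\phi_\omega F\subseteq B(x,r)$ and $cr\le\lambda_\omega\le r/\Lambda$.
\item[(D2)] Consider maps $e^t(\phi_\omega-x)$ with $x\in\phi_\omega F$ and $e^t\lambda_\omega$ in a fixed compact subset of $(0,\infty)$. Every sequence of them has a subsequence converging in $C^1$ on $W$ to a bi-Lipschitz conformal map.
\end{itemize}

Let $N(t)$ be the largest number of disjoint balls of radius $e^{-t}$ with centres in $F$, and let $p(t):=e^{-Dt}N(t)$. Then $p(t)$ is comparable to $p(t+s)$ for bounded $s$, and to $r^{D-d}\cL^d(F_r)$ for $r=e^{-t}$. We call $F$ \emph{degenerate} if $p(t)\to0$ as $t\to\infty$. Otherwise the packing measure $\cP^D(F)$ is positive and finite (Lemma \ref{lem:packing}), and we put
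\[
\mu:=\cP^D|_F/\cP^D(F).
\]

Let $\cR$ be the Polish space of Radon measures on $\Rd$ with the vague topology. Translation and magnification are denoted by
\[
\nu_x(E):=\nu(E+x),\qquad S_t\nu(E):=e^{Dt}\nu(e^{-t}E).
\]
The flow $S$ is jointly continuous. The orbit $(S_t\mu_x)_{t\ge0}$ is the \emph{scenery} of $\mu$ at $x$.

\subsection{Curvature}\label{sub:curv}

Let $K\subseteq\Rd$ be closed and nonempty, $u:=\dist(\cdot,K)$, and $\Pi(x)$ the set of points of $K$ nearest to $x$. A point $x\notin K$ is \emph{critical} if $x\in\conv\Pi(x)$. A value $r>0$ is \emph{regular} if $u^{-1}(r)$ contains no critical point.

If $K$ is compact and $r$ is regular, then $\widetilde{K_r}=\{u\ge r\}$ has positive reach \cite[Theorem 4.1]{Fu85}. Write $\pi$ for the metric projection onto it and $\kappa_j$ for the volume of the $j$-dimensional unit ball. The measures $C_k(K_r,\cdot)$, $k<d$, used in \cite{Bohl} are given by the Steiner formula \cite{Fed,Zae86}: for small $t>0$,
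\begin{equation}\label{eq:steiner}
\int_{(\widetilde{K_r})_t\setminus\widetilde{K_r}}f\Big(\pi y,\frac{\pi y-y}{|\pi y-y|}\Big)dy=\sum_{k<d}(-1)^{d-1-k}\kappa_{d-k}t^{d-k}C_k(K_r,f).
\end{equation}
The measure $C_d(K_r,\cdot)$ is the product of $\cL^d|_{K_r}$ with the uniform probability on $S^{d-1}$. Total variations are written $\Cv_k$.

Almost every $r$ is regular if $d\le3$ \cite{Fu85}. In higher dimensions this can fail, so we use a formula that needs no regularity. The function
\[
v(x):=\tfrac12\big(|x|^2-u(x)^2\big)=\sup_{y\in K}\big(\langle x,y\rangle-\tfrac12|y|^2\big)
\]
is convex, with subdifferential $\partial v(x)=\conv\Pi(x)$. Every $z\in\Rd$ is uniquely of the form $z=X(z)+Y(z)$ with $Y(z)\in\partial v(X(z))$. The proximal map $X$ is $1$-Lipschitz, and $M:=DX$ is almost everywhere symmetric with $0\le M\le\id$ \cite{AA}. Put
\[
\Xi:=X-Y=2X-z,\qquad U:=u\circ X,\qquad n:=\Xi/|\Xi|.
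\]
Then $|\Xi|\le U$. The Moreau envelope $v(X)+\frac12|Y|^2$ has gradient $Y$, so $\nabla(v\circ X)=MY$ and
\begin{equation}\label{eq:contact}
U\,\nabla U=M\Xi\quad\text{almost everywhere.}
\end{equation}
Where $\Xi\ne0$, define $P_j$ and $J_k$ by
\[
\det(M+s\,Dn)=\sum_jP_js^j,\qquad J_k:=\frac{|\Xi|\,P_{d-1-k}}{(d-k)\kappa_{d-k}\,U}.
\]
Put $J_k:=0$ where $\Xi=0$. For $k<d$ and almost every $r$ we set
\begin{equation}\label{eq:defC}
C_k(K_r,f):=\int_{U^{-1}(r)}f(X,n)\,\frac{J_k}{|\nabla U|}\,d\cH^{d-1}.
\end{equation}
By Lemma \ref{lem:agree}, this agrees with \eqref{eq:steiner} at almost every regular value. By Proposition \ref{prop:universal}, it converges absolutely for almost every $r$ if $k\ge d-3$ and $f$ is bounded with bounded support. The construction is local, motion covariant and homogeneous of degree $k$.

\subsection{Remaining notation}

For $R\ge1$ and $0<\delta\le\infty$ let
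\[
\Delta_k(K,R,\delta):=\int_{\{|X|\le R,\ 1/R\le U\le R,\ |\Xi|<\delta\}}|J_k|\,dz .
\]
This depends only on $K\cap B(0,3R)$, and the domain of integration lies in $B(0,3R)$.

Given $w\in C_c(0,\infty)$, put $r_w:=\max\supp w$. Fix a continuous radial function $A:\Rd\to[0,1]$ with compact support that equals $1$ on $B(0,r_w+1)$. For $\nu\in\cR$ with support $K$ and $b\in C(S^{d-1})$, define
\begin{equation}\label{eq:Psi}
\Psi_k(\nu,b):=\int_0^\infty w(r)\,r^{D-k}\int\frac{A(y)\,b(n)}{(A*\nu)(y)}\,dC_k(K_r,(y,n))\,\frac{dr}r .
\end{equation}

\section{Main result and limit formula}

\begin{thm}\label{thm:main}
Let $F$ satisfy Assumption \ref{ass:model} and let $k\in\{0,\dots,d\}$. Suppose that $k\ge d-2$, or that $k=d-3$ and (OSC) holds. Then $r\mapsto\Cv_k(F_r,\Rd\times S^{d-1})$ is locally integrable on $(0,\infty)$, and there is a finite signed measure $\Cf_k(F,\cdot)$ on $F\times S^{d-1}$ with the following properties.
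\begin{enumerate}
\item For every continuous $f$ on $\Rd\times S^{d-1}$, uniformly in $0<r_1<r_2\le1$,
\[
\frac1{\ln(r_2/r_1)}\int_{r_1}^{r_2}r^{D-k}C_k(F_r,f)\frac{dr}r\longrightarrow\Cf_k(F,f)\qquad\text{as }r_2/r_1\to\infty.
\]
\item The $\Rd$ marginal of $\Cf_k(F,\cdot)$ is a constant multiple of $\cP^D|_F$.
\item If the system is non-lattice and the continuous function $f$ does not depend on the direction, then for every $w\in C_c(0,\infty)$,
\[
\lim_{\eps\to0}\int_0^\infty w(r/\eps)\,r^{D-k}C_k(F_r,f)\frac{dr}r=\Cf_k(F,f)\int_0^\infty w(r)\frac{dr}r .
\]
\item If $F$ is degenerate, then $\Cf_k(F,\cdot)=0$. Otherwise $\frac1T\int_0^T\delta_{S_t\mu_x}dt$ converges weakly to a probability $Q_x$ on $\cR$ for $\mu$-almost every $x$. For any $w$ with $\int w(r)\,dr/r=1$,
\[
\Cf_k(F,f)=\int_F\int_{\cR}\Psi_k\big(\nu,f(x,\cdot)\big)\,dQ_x(\nu)\,d\mu(x).
\]
\end{enumerate}
\end{thm}

The restriction on $k$ cannot be relaxed.

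\begin{thm}\label{thm:counter}
Let $0\le k\le d-4$. There are a self-similar set $F\subseteq\Rd$ satisfying (OSC) and a continuous $f\ge0$ with the following properties. All but countably many $r>0$ are regular for $F$. For every $\eps>0$ there is a compact subinterval of $(0,\eps)$ on which $r\mapsto r^{D-k-1}C_k(F_r,f)$ has neither a finite Lebesgue integral nor a convergent improper integral.
\end{thm}

For readers interested only in volume:

\begin{cor}\label{cor:mink}
Every self-conformal set has a finite average Minkowski content. It is positive if and only if $F$ is not degenerate, and in particular if $\cH^D(F)>0$. If the system is non-lattice, then $r^{D-d}\cL^d|_{F_r}$ converges weakly, as $r\to0$, to a constant multiple of $\cP^D|_F$.
\end{cor}

\begin{rem}
For $k=d-1$, the $\Rd$ marginal of \eqref{eq:defC} is half the surface measure for almost every $r$, regular or not. This follows from $J_{d-1}=|\Xi|\det M/(2U)$ and the area and coarea formulas. Winter \cite{Win16} showed that the local Minkowski content exists if and only if the local surface content does. So for non-degenerate non-lattice sets with $D<d$, the surface measures also converge without the weight $w$.
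\end{rem}

\section{Proofs}

\subsection{Packing measure replaces the conformal measure}

With overlaps, $\cH^D(F)$ may vanish. The packing measure is positive whenever there is anything to prove, and its lower density bound is the one we need. The first part of the next lemma is essentially Falconer's implicit method \cite{Fal89}.

\begin{lem}\label{lem:packing}
The function $p$ is bounded on $[0,\infty)$, and $\cP^D(F)<\infty$. If $F$ is not degenerate, then $\cP^D(F)>0$. In that case there is $c_0>0$ such that, for Borel $E\subseteq F$, $x\in F$ and $0<r\le1$,
\begin{equation}\label{eq:conf}
\mu(\phi_\omega E)=\int_E|\phi_\omega'|^Dd\mu,\qquad \mu(B(x,r))\ge c_0r^D .
\end{equation}
\end{lem}

\begin{proof}
Take finitely many disjoint balls $B(x_j,r_j)$ with $x_j\in F$ and $r_j\le1$. By (D1) they contain copies $\phi_{\omega_j}F$ with $\lambda_{\omega_j}\ge cr_j$. These maps form a system with disjoint pieces and attractor inside $F$. The dimension of that attractor is at least the root $s$ of $\sum_j(\lambda_{\omega_j}/\Lambda)^s=1$ \cite[Proposition 9.7]{Fal}. Hence $s\le D$ and $\sum_jr_j^D\le C$. So $p$ is bounded and the packing premeasure $P^D_0(F)$ is finite.

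For a compact set of finite packing premeasure, premeasure and measure coincide \cite{FHW}. Thus $\cP^D(F)=P_0^D(F)\ge\limsup_{t\to\infty}p(t)$. The first formula in \eqref{eq:conf} holds because $\phi_\omega$ is injective and, on small sets, a similarity up to a bi-Lipschitz factor close to $1$. The second follows from the first and (D1).
\end{proof}

Until the end of Section \ref{sub:nonlattice}, $F$ is not degenerate. By \eqref{eq:conf}, the map $h\mapsto h\circ\phi_\omega$ is bounded on $L^1(\mu)$ and weak* continuous on $L^\infty(\mu)$.

\begin{lem}\label{lem:density}
Let $h\in L^\infty(\mu)$. For $\mu$-almost every $x$ there are words $\omega_n$ such that $h\circ\phi_{\omega_n\tau}\to h(x)$ in $L^1(\mu)$ for every fixed word $\tau$. In particular, $h$ is almost everywhere constant if $h\circ\phi_i=h$ for all $i$.
\end{lem}

\begin{proof}
The lower $D$-density of $\cP^D|_F$ is finite almost everywhere \cite[Theorem 6.10]{Mat}. So almost every $x$ is a Lebesgue point of $h$ that admits radii $r_n\to0$ with $\mu(B(x,r_n))\le Cr_n^D$. Take $\omega_n$ from (D1). Then
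\[
\int|h\circ\phi_{\omega_n}-h(x)|\,d\mu\le Cr_n^{-D}\int_{B(x,r_n)}|h-h(x)|\,d\mu\to0 .
\]
Composing with $\phi_\tau$ preserves this convergence.
\end{proof}

\subsection{The density ratios are tight}

We have no upper bound for $\theta(x,t):=e^{Dt}\mu(B(x,e^{-t}))$. But heavy balls at one scale are reproduced inside all light balls at coarser scales. If heavy balls were frequent, this would use up more than the total mass.

\begin{lem}\label{lem:tight}
$\lim_{L\to\infty}\sup_{t\ge0}\mu\{\theta(\cdot,t)>L\}=0$, and $\inf_{t\ge0}p(t)>0$.
\end{lem}

\begin{proof}
We use two counting facts, for $t\ge0$.
\begin{itemize}
\item[(a)] If $p(t)\ge\alpha$, there are at least $\frac12\alpha e^{Dt}$ disjoint balls $B(x_j,e^{-t})$ with $x_j\in F$ and $\mu(B(x_j,2e^{-t}))\le C\alpha^{-1}e^{-Dt}$. Indeed, the doubled balls of a packing have bounded overlap.
\item[(b)] If $\mu\{\theta(\cdot,t)\le L\}\ge\alpha$, then $p(t)\ge c\alpha/L$. Indeed, $F$ is covered by $CN(t)$ sets of diameter at most $e^{-t}$.
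\end{itemize}
By (b), the second assertion follows from the first.

\emph{Step 1: there is $\alpha>0$ such that $p\ge\alpha$ on arbitrarily long intervals.}
By non-degeneracy, (a) and \eqref{eq:conf}, there are $L$ and $t_n\to\infty$ such that the sets $E_n:=\{\theta(\cdot,t_n)\le L\}$ have measure bounded below. Pass to a subsequence along which $1_{E_n}$ has a weak* limit $h\ne0$. Choose $x$ as in Lemma \ref{lem:density} with $h(x)>0$.

Fix $i\in I$ and an integer $l$. There is a word $\omega$ with $\int h\circ\phi_\tau\,d\mu>h(x)/2$ for $\tau=\omega i,\omega i^2,\dots,\omega i^l$. For large $n$ and these $\tau$, we then have $\mu(\phi_\tau^{-1}E_n)>h(x)/2$. Put $t:=t_n+\ln(\Lambda\lambda_\tau)$. The map $\phi_\tau$ sends $F\cap B(y,e^{-t})$ into $B(\phi_\tau y,e^{-t_n})$. So $\theta(y,t)\le CL$ whenever $\phi_\tau y\in E_n$, and (b) gives $p(t)\ge c\,h(x)/L$. Consecutive ones among these $l$ values of $t$ differ by an amount between $|\ln s_{\max}|$ and $C$. Since $l$ is arbitrary, Step 1 follows.

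\emph{Step 2.} Suppose that $\mu\{\theta(\cdot,s_i)>L_i\}\ge\beta>0$ for some $s_i\ge0$ and $L_i\to\infty$. Suppose also that $t\ge s_i$ and $p(t-s_i)\ge\alpha$, and put $\rho:=e^{s_i-t}$. Each ball $B(x_j,\rho)$ given by (a) contains a copy $\phi_\omega F$ with $c\rho\le\lambda_\omega\le\rho/\Lambda$. For $y\in F$,
\[
\phi_\omega\big(F\cap B(y,e^{-s_i})\big)\subseteq B(\phi_\omega y,e^{-t})\subseteq B(x_j,2\rho).
\]
Apply this to all $j$ and all $y$ with $\theta(y,s_i)>L_i$. We obtain
\[
\mu\{c_1L_i\le\theta(\cdot,t)\le C_1e^{Ds_i}\}\ge c_2\beta,
\]
with constants independent of $i$ and $t$. After passing to a subsequence, the intervals $[c_1L_i,C_1e^{Ds_i}]$ are disjoint. By Step 1, for any $l$ a single $t$ serves for $i=1,\dots,l$. Hence $lc_2\beta\le1$ for all $l$, which is absurd.
\end{proof}

Let $\cM$ be the set of $\nu\in\cR$ with $0\in\supp\nu$ and $\nu(B(y,r))\ge c_0r^D$ for all $y\in\supp\nu$ and $r\le1$. If $\nu_m\to\nu$ with $\nu_m\in\cM$, the lower bound forces every accumulation point of the supports into $\supp\nu$. Hence $\cM$ is closed, and
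\begin{equation}\label{eq:supp}
\dist(\cdot,\supp\nu_m)\to\dist(\cdot,\supp\nu)\quad\text{locally uniformly.}
\end{equation}
The sceneries of $\mu$ at points of $F$ lie in $\cM$. By Lemma \ref{lem:tight}, the laws of $S_t\mu_x$ under $d\mu(x)$, $t\ge0$, form a tight family.

\subsection{Sceneries converge on average}

We first show that a measure which dominates a conformal copy of $\mu$ determines the sceneries of $\mu$. Let $g$ be bi-Lipschitz on $W$, and $C^1$ and conformal in its interior. Put $\mu^g:=g_*(|g'|^D\mu)$.

\begin{lem}\label{lem:transfer}
Let $\nu\in\cR$ with $\nu\ge\mu^g$, and let $\vartheta:=d\mu^g/d\nu$. For $\mu$-almost every $x$, the continuous map
\[
\Theta_x\eta:=\vartheta(gx)\,|g'(x)|^{-D}\,(g'(x)^{-1})_*\eta
\]
has the following property: if $t_n\to\infty$ and $S_{t_n}\nu_{gx}\to\eta$, then $S_{t_n}\mu_x\to\Theta_x\eta$.
\end{lem}

\begin{proof}
For almost every $x$, the point $y:=gx$ is a $\nu$-Lebesgue point of $\vartheta$. The measures $S_{t_n}\nu_y$ are bounded on each ball, so $S_{t_n}(\mu^g)_y\to\vartheta(y)\eta$. Now $S_t\mu_x$ arises from $S_t(\mu^g)_y$ by multiplying with the weight $|g'(g^{-1}(y+e^{-t}z))|^{-D}$ and mapping by $z\mapsto e^t(g^{-1}(y+e^{-t}z)-x)$. These maps are uniformly bi-Lipschitz and converge locally uniformly to $g'(x)^{-1}$. The weights converge locally uniformly to $|g'(x)|^{-D}$.
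\end{proof}

Consequently, for bounded continuous $\Psi$ on $\cR$ and compact $\mathcal K\subseteq\cR$,
\begin{equation}\label{eq:transfer}
\big(\Psi(S_t\mu_x)-\Psi(\Theta_xS_t\nu_{gx})\big)\,1_{\mathcal K}(S_t\nu_{gx})\to0\qquad(t\to\infty).
\end{equation}

\begin{prop}\label{prop:scenery}
For $\mu$-almost every $x$, the measures $\frac1T\int_0^T\delta_{S_t\mu_x}dt$ converge weakly to a probability $Q_x$ on $\cM$. For every bounded continuous $\Psi$ on $\cM$,
\begin{equation}\label{eq:uniform}
\lim_{T\to\infty}\ \sup_{t\ge0}\int\Big|\frac1T\int_t^{t+T}\Psi(S_s\mu_x)\,ds-Q_x(\Psi)\Big|\,d\mu(x)=0 .
\end{equation}
If $\Psi$ is invariant under the orthogonal group, then $Q_x(\Psi)$ is almost everywhere a constant $Q(\Psi)$.
\end{prop}

\begin{proof}
Write $E_{t,T}(\eta):=\frac1T\int_t^{t+T}\delta_{S_s\eta}\,ds$. By tightness, $\int E_{0,T}(\mu_x)\,d\mu(x)$ has a weak limit point $P$ as $T\to\infty$. It is an $S$-invariant probability on $\cM$. We need two further properties of $P$.

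First, for measurable $H\ge0$,
\begin{equation}\label{eq:palm}
\iint H(\nu,y)\,d\nu(y)\,dP(\nu)=\iint H(\nu_y,-y)\,d\nu(y)\,dP(\nu).
\end{equation}
With the law of $S_t\mu_x$ in place of $P$, this is the symmetry of $\mu\otimes\mu$. Suppose that $H$ is bounded and continuous, and vanishes unless $|y|\le R$ and $\nu(B(0,2R))\le L$. Then both inner integrals are bounded continuous functions of $\nu$, so the identity passes to the limit. Such $H$ determine both sides, which proves \eqref{eq:palm}. It follows that a property of $P$-almost every $\eta$ also holds for $\eta=\nu_y$, for $P$-almost every $\nu$ and $\nu$-almost every $y$.

Second, every $\nu\in\supp P$ dominates some $\mu^g$. Indeed, write $\nu=\lim S_{t_n}\mu_{x_n}$, and choose $\omega_n$ by (D1) for the ball $B(x_n,e^{-t_n})$. Then $S_{t_n}\mu_{x_n}\ge\mu^{g_n}$ for $g_n:=e^{t_n}(\phi_{\omega_n}-x_n)$, by \eqref{eq:conf}. Now apply (D2).

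By Birkhoff's theorem, $E_{0,T}(\eta)$ converges weakly to a probability $Q^\eta$ for $P$-almost every $\eta$, and $Q^{S_t\eta}=Q^\eta$. Let $t_n\ge0$ and $T_n\to\infty$ be arbitrary. By invariance,
\[
\int|E_{t_n,T_n}(\eta)(\Psi)-Q^\eta(\Psi)|\,dP(\eta)=\int|E_{0,T_n}(\eta)(\Psi)-Q^\eta(\Psi)|\,dP(\eta)\to0 .
\]
Using a countable convergence determining family of functions $\Psi$, we pass to a subsequence along which $E_{t_n,T_n}(\eta)\to Q^\eta$ almost surely.

The two properties of $P$ now provide one measure $\nu\ge\mu^g$ such that $E_{0,T}(\nu_y)$ and $E_{t_n,T_n}(\nu_y)$ converge to a common limit $Q^{\nu_y}$ for $\nu$-almost every $y$. Weakly convergent sequences of probabilities are tight. So \eqref{eq:transfer} shows that, for $\mu$-almost every $x$, both $E_{0,T}(\mu_x)$ and $E_{t_n,T_n}(\mu_x)$ converge to $Q_x:=(\Theta_x)_*Q^{\nu_{gx}}$. By the first convergence, $Q_x$ does not depend on any of our choices. Every sequence $(t_n,T_n)$ has a subsequence as above, so dominated convergence gives \eqref{eq:uniform}.

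Finally take $\nu=\mu$ and $g=\phi_\omega$ in Lemma \ref{lem:transfer}. Then $\vartheta(gx)=1$ by \eqref{eq:conf}, and $\Theta_x$ is $S_{-\ln|\phi_\omega'(x)|}$ followed by an orthogonal map. For invariant $\Psi$, tightness therefore gives
\begin{equation}\label{eq:equivariant}
\Psi(S_t\mu_{\phi_\omega x})-\Psi\big(S_{t+\ln|\phi_\omega'(x)|}\mu_x\big)\to0\quad\text{in }L^1(\mu)\text{ as }t\to\infty.
\end{equation}
Hence $Q_{\phi_\omega x}(\Psi)=Q_x(\Psi)$ almost everywhere, and Lemma \ref{lem:density} applies.
\end{proof}

\subsection{Removing the average in the non-lattice case}\label{sub:nonlattice}

The argument resembles the Choquet--Deny step in the classical proof of the renewal theorem \cite[Chapter XI]{Fel}. Any value taken by a limit function is nearly repeated throughout long intervals of scales. By \eqref{eq:uniform} it must equal the mean.

\begin{prop}\label{prop:nonlattice}
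Let the system be non-lattice, and let $\Psi$ be bounded, continuous and orthogonally invariant on $\cM$. Then $x\mapsto\Psi(S_t\mu_x)$ converges weak* in $L^\infty(\mu)$ to $Q(\Psi)$ as $t\to\infty$.
\end{prop}

\begin{proof}
Put $a(x,t):=\Psi(S_t\mu_x)$. Replacing $\Psi$ by $\delta^{-1}\int_0^\delta\Psi\circ S_s\,ds$ does not change $Q(\Psi)$. By tightness, for small $\delta$ it changes $a(\cdot,t)$ little in $L^1(\mu)$, uniformly in $t$. So we may assume that $a$ is Lipschitz in $t$, uniformly in $x$.

Every sequence $t_n\to\infty$ has a subsequence with $a(\cdot,t_n+t)\to h(\cdot,t)$ weak* for all $t\in\R$, where $h$ is again uniformly Lipschitz in $t$. We must show that $h(\cdot,0)=Q(\Psi)$. Approximation by simple functions shows that the convergence persists when $t$ is a bounded measurable function of $x$. So \eqref{eq:equivariant} gives
\[
h(\phi_\omega y,0)=h(y,\ln|\phi_\omega'(y)|)\quad\text{for almost every }y.
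\]
Choose $x$ and $\omega_n$ as in Lemma \ref{lem:density} for $h(\cdot,0)$, and put $\alpha:=h(x,0)$. For every word $\tau$,
\begin{equation}\label{eq:spread}
h(y,\ln|\phi_{\omega_n\tau}'(y)|)\to\alpha\quad\text{in }L^1(\mu).
\end{equation}

Fix $\eps,T>0$. There are words $\pi_1,\dots,\pi_l$ whose periods generate an $\eps$-dense subgroup of $\R$. The sums $\sum_jm_j\ell(\pi_j)$ with integers $m_j\ge0$ are then $2\eps$-dense in a half-line. Put $\tau(\mathbf m):=\pi_1^{m_1+L}\cdots\pi_l^{m_l+L}$. For all words $\omega$, all $y\in F$ and all $\mathbf m$,
\[
\Big|\ln|\phi'_{\omega\tau(\mathbf m)}(y)|-\ln|\phi'_{\omega\tau(\mathbf 0)}(y)|+\sum_jm_j\ell(\pi_j)\Big|\le Cl\,s_{\max}^{\gamma L}.
\]
To see this, insert the blocks $\pi_j^{m_j}$ one at a time in front of $\pi_j^L$. The inserted map is evaluated within $Cs_{\max}^L$ of its fixed point, and its value lies equally close to that point. So \eqref{eq:bd} controls both its derivative and the change in the derivative of the prefix.

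Choose $L$ so that the right side is below $\eps$. The term $\ln|\phi'_{\omega\tau(\mathbf 0)}(y)|$ varies by at most $C$ with $y$. Hence there is a finite set $\mathcal T$ of words, and for each $\omega$ an interval $I_\omega$ of length $T$, with the following property. For every $y\in F$, each point of $I_\omega$ is within $3\eps$ of $\ln|\phi'_{\omega\tau}(y)|$ for some $\tau\in\mathcal T$. By \eqref{eq:spread},
\[
\limsup_{n\to\infty}\Big|\frac1T\int_{I_{\omega_n}}\int h(y,t)\,d\mu(y)\,dt-\alpha\Big|\le C\eps .
\]
By \eqref{eq:uniform}, the mean of $\int h\,d\mu$ over an interval of length $T$ tends to $Q(\Psi)$ as $T\to\infty$, uniformly in the interval. Thus $\alpha=Q(\Psi)$. This holds for almost every $x$.
\end{proof}

\subsection{Curvature of arbitrary closed sets}

This section uses the notation of Section \ref{sub:curv} and no self-conformality. We have $Dn=(\id-nn^T)(2M-\id)/|\Xi|$. In an orthonormal eigenbasis of $M$ with eigenvalues $\alpha_i\in[0,1]$, the matrix determinant lemma gives
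\begin{equation}\label{eq:det}
\det(M+s\,Dn)=\sum_in_i^2\alpha_i\prod_{l\ne i}\Big(\alpha_l+s\,\frac{2\alpha_l-1}{|\Xi|}\Big).
\end{equation}
Put $q:=\langle Mn,n\rangle/|\Xi|$, with $q:=0$ where $\Xi=0$. Let $\varsigma\le1$ be the second largest singular value of $D\Xi=2M-\id$. Then \eqref{eq:det} yields
\begin{equation}\label{eq:Jbound}
U|J_k|\le C\,|\Xi|^{k+2-d}\langle Mn,n\rangle,\qquad U|J_{d-3}|\le C\,\varsigma\,q .
\end{equation}
By \eqref{eq:contact}, $J_k=0$ almost everywhere on $\{\nabla U=0\}$. So the coarea formula turns \eqref{eq:defC} into
\begin{equation}\label{eq:coarea}
\int_0^\infty C_k\big(K_r,f(\cdot,\cdot,r)\big)\,dr=\int f(X,n,U)\,J_k\,dz
\end{equation}
whenever the right side converges absolutely. For $f\ge0$, the corresponding integral of $\Cv_k$ is at most $\int f(X,n,U)|J_k|\,dz$.

\begin{lem}\label{lem:agree}
For compact $K$, the definitions \eqref{eq:steiner} and \eqref{eq:defC} agree at almost every regular value $r$.
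\end{lem}

\begin{proof}
For almost every $r$, the set $U^{-1}(r)$ is rectifiable with finite $\cH^{d-1}$ measure. Moreover, at almost all of its points $X$ and $U$ are differentiable, $\nabla U\ne0$, and \eqref{eq:contact} holds. Let such an $r$ be regular. Then $|\Xi|$ is bounded below on $U^{-1}(r)$.

The function $-u$ is locally semiconvex outside $K$. So the normal cone of $\{u\ge r\}$ at a boundary point $x$ is generated by $\partial v(x)-x$ \cite[Theorem 2.4.7 and its Corollary 1]{Cla}. Hence, for small $t$, the map $(z,s)\mapsto X(z)-s\,n(z)$ sends $U^{-1}(r)\times(0,t]$ onto the domain of integration in \eqref{eq:steiner}. Its fibres are convex. Almost all are finite by the area formula, and hence are single points.

The tangent space of $U^{-1}(r)$ is $(Mn)^\perp$, and $M-s\,Dn$ maps it into $n^\perp$. The unit normal $Mn/|Mn|$ is mapped to a vector with $n$-component $|Mn|=U|\nabla U|/|\Xi|$. So the Jacobian is
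\[
\frac{|\Xi|}{U|\nabla U|}\,\big|\det(M-s\,Dn)\big| .
\]
By \eqref{eq:det}, the determinant is nonnegative for $s<|\Xi|/2$. Apply the area formula, integrate over $s$, and compare the powers of $t$ with \eqref{eq:steiner}.
\end{proof}

If the distance functions of $K_m$ converge locally uniformly to that of $K$, then so do the proximal maps, $X_m\to X$. These maps are $1$-Lipschitz. Therefore every minor of $M_m$ converges weak* in $L^\infty$ to the corresponding minor of $M$ \cite[Theorem 8.20]{Dac}.

The next estimate is the source of the range $k\ge d-3$. The fibres of $X$ that come near $\{\Xi=0\}$ contain long segments, and $q$ has bounded integral along each segment. Put
\[
Z(E,\rho):=\{z:X(z)\in E,\ |\Xi(z)|<\rho\}.
\]

\begin{lem}\label{lem:key}
For $0<\delta\le\rho$ and Borel $E\subseteq\{u>2\rho\}$,
\[
\int_{Z(E,\rho)}q\,dz\le\frac{2d}\rho\,\cL^d(Z(E,3\rho)),\qquad \cL^d(Z(E,\delta))\le\frac{2d\,\delta}\rho\,\cL^d(Z(E,3\rho)).
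\]
\end{lem}

\begin{proof}
We prove both bounds with the smaller set $X^{-1}E\cap\{|\Xi|\le2\rho\}$ on the right.

First let $K$ be finite. Up to a null set, $\Rd$ is the disjoint union of the sets $\Sigma+\sigma$. Here $\Sigma$ is a relatively open Voronoi face, and $\sigma$ is the dual Delaunay cell, which equals $\partial v(x)$ for $x\in\Sigma$. Their direction spaces are orthogonal complements. On $\Sigma+\sigma$, the map $X$ gives the $\Sigma$-component, and $M$ is the orthogonal projection onto the direction space of $\Sigma$. By Fubini's theorem it suffices to compare the integrals over a single fibre.

Fix $x\in\Sigma\cap E$. On its fibre, $\Xi$ ranges over the polytope $x-\sigma$, of dimension $j$ say. The vertices have norm $u(x)>2\rho$. The vector $a:=M\xi$ is the same for all $\xi\in x-\sigma$, and $q=|a|^2/|\xi|^3$.

We may assume that the polytope meets $\{|\xi|<\rho\}$. Then $j\ge1$, and the convex set $G:=(x-\sigma)\cap B(0,2\rho)$ contains a segment of length $\rho$. Let $G'$ be the orthogonal projection of $G$ along this segment. The chord length is concave on $G'$ with maximum at least $\rho$, so
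\[
\rho\,\cH^{j-1}(G')\le j\,\cH^j(G).
\]
On each chord, $|\xi|^2\ge|a|^2+s^2$ for a suitable arc length parameter $s$. Hence
\[
\int q\,ds\le\int_\R\frac{|a|^2\,ds}{(|a|^2+s^2)^{3/2}}\le2,\qquad\int1_{\{|\xi|<\delta\}}\,ds\le2\delta .
\]
Integration over $G'$ proves both bounds for finite $K$.

For general $K$, take finite sets whose distance functions converge locally uniformly to $u$. It suffices to treat a nonnegative weight in $C_c(\{u>2\rho\})$ in place of $1_E$. The left sides are lower semicontinuous under this approximation. For the first one, insert a continuous cutoff in $|\Xi|$ supported in $(0,\rho)$, and use that $q$ is linear in $M$. The right sides are upper semicontinuous, because the condition $|\Xi|\le2\rho$ is closed.
\end{proof}

\begin{prop}\label{prop:universal}
There are constants $C_R$, depending only on $d$ and $R$, such that for every closed set $K\neq\emptyset$,
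\[
\Delta_k(K,R,\infty)\le C_R\quad(d-3\le k<d),\qquad \Delta_k(K,R,\delta)\le C_R\,\delta\quad(d-2\le k<d).
\]
In particular, for $k\ge d-3$, $x\in\Rd$ and $\rho>0$,
\begin{equation}\label{eq:universal}
\int_\rho^{2\rho}\Cv_k\big(K_r,B(x,\rho)\times S^{d-1}\big)\,dr\le C\rho^{k+1},\qquad C=C(d).
\end{equation}
\end{prop}

\begin{proof}
Use Lemma \ref{lem:key} with $\rho=1/(3R)$ and $E=\{|x|\le R,\ 1/R\le u\le R\}$, and note that $X^{-1}E\subseteq B(0,3R)$. By \eqref{eq:Jbound}, $J_k$ is bounded on $X^{-1}E$ if $k\ge d-2$, and $|J_{d-3}|\le C_Rq$ there. Also $q\le1/\rho$ outside $Z(E,\rho)$. This gives the first two bounds. Scaling gives \eqref{eq:universal} for $k<d$, and the case $k=d$ is trivial.
\end{proof}

\subsection{Curvature does not concentrate under M\"obius distortion}

For $k=d-3$, Proposition \ref{prop:universal} does not make $\Delta_k(K,R,\delta)$ small uniformly in $K$. Under (OSC), however, most magnifications of $F$ agree locally with M\"obius images of $F$ itself. M\"obius maps preserve empty balls, so they move the whole parametrization smoothly.

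\begin{lem}\label{lem:moebius}
Let $d\ge3$ and let $K$ be compact. Let $\mathcal G$ be a compact set of M\"obius transformations without poles in $K$. Then
\[
\lim_{\delta\to0}\ \sup_{g\in\mathcal G}\Delta_{d-3}(gK,R,\delta)=0 .
\]
\end{lem}

\begin{proof}
By compactness, and after replacing $K$ by one of its images, it suffices to show that
\[
\lim_{\delta\to0}\limsup_{m\to\infty}\Delta_{d-3}(g_mK,R,\delta)=0\quad\text{whenever }g_m\to\id .
\]
Objects belonging to $g_mK$ carry the index $m$, which is always taken large. Put $\Omega:=\{1/(2R)<u<2R\}$ and $\rho_0:=1/(8R)$.

\emph{Step 1: transporting the parametrization.} The map $g_m$ sends a ball $B(x,r)$ to a ball with centre $x'(x,r)$. For $x\in\Omega$ put $G_mx:=x'(x,u(x))$. The image of $B(x,u(x))$ meets $g_mK$ only in its boundary, and does so exactly in $g_m\Pi(x)$. Hence $\Pi_m(G_mx)=g_m\Pi(x)$. The same argument for $g_m^{-1}$ shows that $G_m\Omega\supseteq\{1/R\le u_m\le R\}$.

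For a M\"obius map $g$, both $1/|g'(y)|$ and $g(y)/|g'(y)|$ are affine functions of $(y,|y|^2)$. Call these affine functions $L_0$ and $L_1$. Their coefficients depend continuously on $g$. For $g=g_m$ define
\[
y'(x,r,y):=(L_1/L_0)\big(y,\ r^2-|x|^2+2\langle x,y\rangle\big).
\]
Suppose that $y=\sum_it_iy_i$ is a convex combination of points $y_i\in\Pi(x)$, and that $r=u(x)$. Then the last argument equals $\sum_it_i|y_i|^2$. So $y'$ is the convex combination of the points $g_my_i$ with weights proportional to $t_i/|g_m'(y_i)|$. Thus $y\mapsto y'$ maps $\partial v(x)$ onto $\partial v_m(G_mx)$.

The map $(x,r,y)\mapsto(x',y')$ tends to $(x,r,y)\mapsto(x,y)$ in $C^1$ on compact sets. On $X^{-1}\Omega$ define $T_m:=(x'+y')\circ(X,U,Y)$. It maps $X^{-1}(x)$ onto $X_m^{-1}(G_mx)$, and $\Xi_m\circ T_m=(x'-y')\circ(X,U,Y)$. Hence the maps $G_m-\id$, $T_m-\id$ and $\Xi_m\circ T_m-\Xi$ tend to $0$ uniformly, and so do their Lipschitz constants. In particular $G_m$ and $T_m$ are bi-Lipschitz with constants tending to $1$, and
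\begin{equation}\label{eq:perturb}
\|\Xi_m\circ T_m-\Xi\|_\infty\to0,\qquad\|\varsigma_m\circ T_m-\varsigma\|_\infty\to0\qquad\text{on }X^{-1}\Omega .
\end{equation}

\emph{Step 2: the structure near critical points.} Define measures on $\Omega$ by $\beta_\delta(E):=\cL^d(Z(E,\delta))/\delta$. For $\delta\le\rho\le\rho_0$, Lemma \ref{lem:key} and the identity $z=2X-\Xi$ give
\begin{equation}\label{eq:beta}
\beta_\delta\le6d\,\beta_{3\rho},\qquad\beta_\delta(\Omega\cap B(x,\rho))\le C\rho^{d-1}.
\end{equation}
We claim that for every $\eps>0$ there are a Borel set $E\subseteq\Omega$ and $L\ge1$ with
\begin{equation}\label{eq:claim}
\limsup_{\delta\to0}\beta_\delta(\Omega\setminus E)\le C\eps,\qquad\varsigma\le L|\Xi|\ \text{ almost everywhere on }X^{-1}E .
\end{equation}

The convex function $v$ is not differentiable at critical points. By Alberti's theorem \cite{Alb}, the non-differentiability set of a convex function is covered by countably many $C^2$ hypersurfaces, up to an $\cH^{d-1}$-null set. Cut these into patches $S_l$ with Lipschitz unit normals $e_l$, and extend each $e_l$ to a Lipschitz map on $\Rd$. Let $E_l$ be the set of critical points in $\Omega\cap S_l$ at which the critical set has density one in $S_l$.

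Let $x\in E_l$ and $\xi\in x-\partial v(x)$. Every critical point $\bar x$ satisfies $\bar x\in\partial v(\bar x)$. So monotonicity of $\partial v$ gives $\langle\xi,x-\bar x\rangle\le|x-\bar x|^2$. Letting $\bar x$ tend to $x$ from all tangent directions shows that $\xi$ is normal to $S_l$. Thus
\[
\Xi=\langle\Xi,e_l\circ X\rangle\,e_l\circ X\quad\text{on }X^{-1}E_l .
\]
Both sides are locally Lipschitz, so their derivatives agree almost everywhere on this set. There $D\Xi$ is therefore the sum of a matrix of rank at most one and a matrix of norm at most $\operatorname{Lip}(e_l)|\Xi|$. Hence $\varsigma\le\operatorname{Lip}(e_l)|\Xi|$.

The critical points of $\Omega$ outside $\bigcup_lE_l$ form an $\cH^{d-1}$-null set. Cover it by balls of radii $\rho_i\le\rho_0$ with $\sum_i\rho_i^{d-1}<\eps$. Then $\Omega$ is covered by these balls, the sets $E_l$, and the sets $\{x:\dist(x,\partial v(x))>1/i\}$, $i\in\mathbb N$. Finitely many of all these sets cover $\Omega$ up to $\beta_{3\rho_0}$-measure $\eps$. Let $E$ be the union of the $E_l$ among them. For small $\delta$, the chosen sets of the third kind are $\beta_\delta$-null. By \eqref{eq:beta}, the chosen balls and the uncovered part have $\beta_\delta$-measure at most $C\eps$. This proves \eqref{eq:claim}.

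\emph{Step 3: the estimate.} Fix a small $\delta$ and let $m$ be large. On $Z_m(G_mE,\delta)$ we have $\varsigma_m\le2L\delta$, by \eqref{eq:perturb} and \eqref{eq:claim}. So \eqref{eq:Jbound} and Lemma \ref{lem:key} with $\rho=\rho_0$ bound the integral of $|J_{d-3}|$ over this set by $CL\delta$. On $Z_m(G_m(\Omega\setminus E),\delta)$ we use Lemma \ref{lem:key} with $\rho=\delta$. With Step 1 it bounds the integral by
\[
C\delta^{-1}\cL^d\big(Z_m(G_m(\Omega\setminus E),3\delta)\big)\le C\beta_{4\delta}(\Omega\setminus E).
\]
The constants $C$ do not depend on $\eps$. Let $m\to\infty$, then $\delta\to0$, then $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:UI}
Let $F$ be non-degenerate, and let $k<d$ satisfy the hypothesis of Theorem \ref{thm:main}. For every $R\ge1$,
\[
\lim_{\delta\to0}\ \limsup_{t\to\infty}\int\Delta_k\big(e^t(F-x),R,\delta\big)\,d\mu(x)=0 .
\]
\end{lem}

\begin{proof}
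For $k\ge d-2$ this is contained in Proposition \ref{prop:universal}. Let $k=d-3$. Then $d\ge3$, and the $\phi_i$ are M\"obius maps by Liouville's theorem.

Take an (OSC) set $O$ that meets $F$. Then $F\subseteq\overline O$ and $\mu(O)>0$. Since $\int1_O\circ\phi_\omega\,d\mu\ge\mu(O)$ for all $\omega$, Lemma \ref{lem:density} shows that $\mu(O)=1$.

Fix a large $L$, and let $t>\ln L$. Let $\mathcal I$ be the set of words $\omega$ with $\lambda_\omega\le Le^{-t}$ none of whose proper prefixes has this property. The sets $\phi_\omega F$, $\omega\in\mathcal I$, cover $F$. The open sets $\phi_\omega O$ are disjoint. Hence $\sum_{\mathcal I}\lambda_\omega^D\le C$, and $F\cap\phi_\omega O\subseteq\phi_\omega F$.

Call $x\in F$ good if $B(x,3Re^{-t})\subseteq\phi_\omega O$ for some $\omega\in\mathcal I$. By \eqref{eq:bd} and openness of $\phi_\omega$, the point $\phi_\omega y$ is good if $\dist(y,O^c)>CR/L$. So the remaining points have measure at most
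\[
C\mu\{y:\dist(y,O^c)\le CR/L\},
\]
which tends to $0$ as $L\to\infty$. On these points we bound the integrand by $C_R$.

For good $x$, the set $e^t(F-x)$ agrees on $B(0,3R)$ with $gF$, where $g=e^t(\phi_\omega-x)$. By (D2), for fixed $L$ these maps lie in a compact set of M\"obius transformations without poles in $F$. Apply Lemma \ref{lem:moebius}, and then let $L\to\infty$.
\end{proof}

\subsection{From sceneries to curvature}

It remains to write the curvature in a window of scales as the $\mu$-integral of a function of the scenery. The denominator in \eqref{eq:Psi} is bounded below by \eqref{eq:conf}. This is why no upper regularity of $\mu$ is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho=e^{-t}\le1$. Cover $F_{2\rho}$ by $CN(t)$ balls of radius $\rho$ and apply \eqref{eq:universal}. This gives
\begin{equation}\label{eq:window}
\int_\rho^{2\rho}r^{D-k}\,\Cv_k(F_r,\Rd\times S^{d-1})\frac{dr}r\le Cp(t)\le C .
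\end{equation}
The same covering gives local integrability for large radii. If $F$ is degenerate, \eqref{eq:window} proves all assertions with $\Cf_k=0$. So let $F$ be non-degenerate. By \eqref{eq:window}, it suffices to treat $f(y,n)=f_1(y)b(n)$ with continuous factors.

Fix $w$ and $A$ as in \eqref{eq:Psi}. Choose $R$ with $\supp w\subseteq[1/R,R]$ and $\supp A\subseteq B(0,R)$, and write $\Psi:=\Psi_k(\cdot,b)$. For $\nu\in\cM$ we have $A*\nu\ge c_0$ on $(\supp\nu)_{r_w}$. So $\Psi$ is bounded on $\cM$, by Proposition \ref{prop:universal}. Put
\[
\Phi(t):=\int_0^\infty w(e^tr)\,r^{D-k}C_k(F_r,f)\frac{dr}r .
\]
Inside the curvature integral, with space variable $y$, insert the factor
\[
1=\frac{\int A(e^t(y-x))\,d\mu(x)}{\int A(e^t(y-x'))\,d\mu(x')}.
\]
Take the integral over $x$ outside, and apply the similarity $y\mapsto e^t(y-x)$. Homogeneity of $C_k$ contributes $e^{-kt}$, and the powers of $r$ contribute $e^{(k-D)t}$. The denominator becomes $e^{-Dt}A*S_t\mu_x$. These powers cancel. Since $f_1$ is uniformly continuous near $F$,
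\begin{equation}\label{eq:fubini}
\Phi(t)=\int f_1(x)\,\Psi(S_t\mu_x)\,d\mu(x)+o(1)\qquad(t\to\infty).
\end{equation}

For $k=d$, the function $\Psi$ is continuous on $\cM$ by \eqref{eq:supp}. For $k<d$, write $\Psi$ as a $dz$-integral using \eqref{eq:coarea}. Define $\Psi^\delta$ by inserting a continuous cutoff in $|\Xi|$, with values in $[0,1]$, that vanishes on $[0,\delta/2]$ and equals $1$ on $[\delta,\infty)$. By the Cauchy--Binet formula, the new integrand is a linear combination of minors of $M$, including the constant $1$. Its coefficients are supported in $B(0,3R)$, and by \eqref{eq:supp} they converge uniformly when $\nu_m\to\nu$ in $\cM$. Weak* continuity of minors shows that $\Psi^\delta$ is continuous on $\cM$.

Moreover
\[
|\Psi(\nu)-\Psi^\delta(\nu)|\le C\Delta_k(\supp\nu,R,\delta),
\]
so $\Psi^\delta\to\Psi$ pointwise and boundedly. If $b=1$, all these functions are orthogonally invariant. Apply Propositions \ref{prop:scenery} and \ref{prop:nonlattice} to $\Psi^\delta$ and let $\delta\to0$. By Lemma \ref{lem:UI}, their conclusions hold for $\Psi$ as well. Together with \eqref{eq:fubini}, this gives
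\begin{equation}\label{eq:final}
\frac1T\int_t^{t+T}\Phi(s)\,ds\longrightarrow\int f_1(x)\,Q_x(\Psi)\,d\mu(x)\qquad(T\to\infty),
\end{equation}
uniformly in $t\ge0$. If $b=1$, the limit is $Q(\Psi)\int f_1\,d\mu$. If in addition the system is non-lattice, then $\Phi(t)$ itself converges to this limit.

Finally, the weight $r\mapsto\int_t^{t+T}w(e^sr)\,ds$ is bounded. Outside two intervals of logarithmic length $2\ln R$, it equals $\int w(r')\,dr'/r'$ times the indicator of $[e^{-t-T},e^{-t}]$. By \eqref{eq:window}, those two intervals contribute $O(1/T)$ to \eqref{eq:final}. Choosing $\int w\,dr/r=1$ proves (1), (2) and (4). The limit is a finite signed measure by \eqref{eq:window}. For general $w$, the same comparison identifies the limit in \eqref{eq:final} with $\Cf_k(F,f)\int w\,dr/r$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mink}]
Existence is the case $k=d$ of the theorem. Positivity follows from $\inf p>0$ in Lemma \ref{lem:tight}. If $F$ is degenerate, covering it by $N(t)$ balls of radius $2e^{-t}$ shows that $\cH^D(F)=0$. For $f\ge0$, the function $r\mapsto\int_{F_r}f\,d\cL^d$ is increasing. So part (3) of the theorem, with $w\ge0$ supported in $[1-\delta,1]$ and in $[1,1+\delta]$, bounds its rescaled lower and upper limits. Let $\delta\to0$.
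\end{proof}

\section{Appendix: Example}

We prove Theorem \ref{thm:counter}. When a gap of a Cantor dust in $\R^4$ closes, two three-dimensional dusts meet at once. The Euler characteristic then blows up too fast to be integrable.

Let $\Gamma\subseteq[0,1]$ be the attractor of $x\mapsto(x+a)/5$, $a\in\{0,2,4\}$, and put
\[
F:=\Gamma^4\times\{0\}^{d-4-k}\times[0,1]^k .
\]
This set is self-similar with ratio $1/5$ and satisfies (OSC). The nearest point set $\Pi(x)$ is a product. So each coordinate of a critical point lies in the corresponding factor or is the midpoint of a gap. Hence there are only countably many critical values.

Let $f\ge0$ be a continuous function of the last $k$ space coordinates, with compact support in $(0,1)^k$ and integral $1$. For $k=0$ take $f=1$. Over the open cube $(0,1)^k$, the set $F_r$ is the product of $(\Gamma^4\times\{0\}^{d-4-k})_r$ with $\R^k$. For regular $r$, formula \eqref{eq:steiner} and the Gauss--Bonnet theorem for parallel sets \cite{RZ03} therefore give
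\[
C_k(F_r,f)=\chi\big((\Gamma^4)_r\big).
\]
Here we have retracted the $d-4-k$ extra coordinates to $0$.

The set $\Gamma^m$ consists of $3^{mj}$ pieces of level $j$, at mutual distance at least $5^{-j}$. For $r\ge\frac12\sqrt m\,5^{-j-1}$, the $r$-parallel set of one piece contains the cube spanned by that piece. It retracts onto this cube along straight lines, so it is contractible. In particular,
\begin{equation}\label{eq:three}
\chi\big((\Gamma^3)_\rho\big)=27^j\qquad\text{for }\tfrac{\sqrt3}{10}\,5^{-j}\le\rho<\tfrac12\,5^{-j}.
\end{equation}

Take $\rho$ as in \eqref{eq:three} with $j\ge1$, and put $r:=\frac15\sqrt{1/4+\rho^2}$. Then $1/10<r<\sqrt2/10$. The $81$ first level pieces of $\Gamma^4$ have contractible $r$-parallel sets. Two of these meet exactly when the pieces are neighbours in the $3\times3\times3\times3$ grid. There are $216$ such pairs and no triple intersections.

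Neighbouring pieces are mirror images in a hyperplane. The intersection of their parallel sets retracts along the normal direction onto its section by that hyperplane. This section is a copy of $(\Gamma^3)_\rho$ scaled by $1/5$. Therefore
\[
\chi\big((\Gamma^4)_r\big)=81-216\cdot27^j .
\]
For given $j$, these $r$ fill an interval of length at least $c\,25^{-j}$, and the intervals shrink to $1/10$ as $j\to\infty$. Since $27>25$, the integrals of $r^{D-k-1}C_k(F_r,f)$ over them tend to $-\infty$. So the integral over a right neighbourhood of $1/10$ is not finite, and it fails the Cauchy criterion as an improper integral.

Finally, $\chi((\Gamma^4)_{r/5})=81\,\chi((\Gamma^4)_r)$ for $r<1/2$. The same divergence thus occurs at every radius $5^{-m}/10$. This proves Theorem \ref{thm:counter}, and it shows that \eqref{eq:universal} fails for $k\le d-4$. \qed

\end{document}
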